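# Nim with a referee: a short direct proof that poset games are PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grier proved that deciding the winner of a finite poset game is PSPACE-complete, even for posets with three levels. We give a short proof directly from quantified Boolean formulas. It consists of one lemma and one parity computation. It needs no hardness theorem for Node Kayles or Avoid True and no Sprague–Grundy theory.

## 1. Introduction

In the *poset game* on a finite poset, two players take turns choosing a remaining element and removing it together with everything above it. A player who cannot move loses. The *height* of a poset is the largest number of elements in a chain.

**Theorem (Grier [5]).** *Deciding whether the first player wins the game on a given finite poset is PSPACE-complete, even for posets of height at most three.*

### Previous proofs

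Kalinich [7] had shown that the problem is NC¹-hard. The simplest proof of the theorem known to me is Grier's, which also appears in [1, 3]. It has two stages.

1. Schaefer [9] reduces quantified Boolean formulas (QBF) to Node Kayles, using quadratically many auxiliary vertices to punish moves made out of order.
2. Grier pads the graph, shows that padding preserves the winner, and builds a poset from the vertices and two copies of the edges. Three further lemmas analyse the endgames, the last by a nested case analysis.

Hashimoto [6] recently proved the stronger result that height two suffices. That proof starts from Schaefer's hardness theorem for Avoid True and computes Grundy values by cases, using a formula from [2]. The height-two result is not reproved here.

### What is new

We replace both stages by a single reduction.

- A general lemma shows that extra minimal elements can act as a referee, enforcing a list of rules on a poset game. Its proof does not depend on what the rules are, so there are no separate endgames to analyse.
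- With such a referee, Nim with heaps of size at most two simulates QBF. One parity computation shows that the players must take whole heaps, one per variable, in the correct order.

The resulting poset is a Nim position with one layer added underneath. Its number of elements is linear in the length of the formula.

Two ideas are borrowed. The referee generalizes Grier's bottom level, which has an odd number of elements, each below all vertices outside one edge. Grier also uses a disjoint edge to finish one of his cases. Choosing literals in order and then naming a false clause is the usual formula game, as in [9].

The only outside result we use is the following textbook theorem ([10]; see [8, Theorem 19.1]). It is PSPACE-complete to decide the truth of

$$\Phi=\exists x_1\,\forall x_2\,\exists x_3\cdots\exists x_n\;F,$$

where $n$ is odd and $F$ is a nonempty conjunction of clauses. This quantifier pattern can always be obtained by adding unused variables.

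## 2. The proof

Call a position *won* if the player to move has a winning strategy, and *lost* otherwise. A move is *bad* if it hands the opponent a won position. We use two immediate facts.

- An antichain is lost exactly when its size is even.
- Forbidding bad moves does not change the winner of any position. This follows by induction, since a position is won exactly when it has a move to a lost one.

### 2.1 The referee

Let $Q$ be a finite poset, and let $T_1,\dots,T_r$ be a list of downward closed subsets of $Q$, called *tests*. A position $X\subseteq Q$ *passes* $T_j$ if the ordinary poset game on $X\cap T_j$ is won. The *refereed game* is the poset game on $Q$ in which a move is legal only if the resulting position passes every test.

**Lemma.** *Suppose that $r$ is odd, each test is disjoint from some other test, and $Q$ passes every test. Form $P$ by adding to $Q$ a set $A=\{a_1,\dots,a_r\}$ of new minimal elements, with*

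$$a_j<q\iff q\in Q\setminus T_j .$$

*Then the poset game on $P$ and the refereed game have the same winner.*

*Proof.* The order is transitive because the tests are downward closed.

Playing $a_j$ in a position $X\cup A$ leaves $(X\cap T_j)\cup(A\setminus\{a_j\})$. Choose $h\ne j$ with $T_h\cap T_j=\emptyset$, so that $a_h$ lies below all of $T_j$. A second move in $A$, made now or after further moves in $T_j$, is bad. Indeed, playing $a_h$ leaves an antichain of odd size $r-2$. Playing any other element of $A$ lets the opponent play $a_h$ and leave an antichain of even size $r-3$. Forbidding these bad moves leaves just the poset game on $X\cap T_j$. Hence

$$a_j\text{ is a winning move from }X\cup A\iff X\text{ fails }T_j .$$

Now suppose that $X$ passes every test. From $X\cup A$, every move in $A$ is bad, and so is every move in $X$ that causes a test to fail. Forbidding these moves leaves the refereed game. ∎

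### 2.2 The construction

Given $\Phi$, write each clause twice and treat the copies as distinct. Define *layers*

$$L_0=\{p\},\qquad L_i=\{x_i,\bar x_i\}\quad(1\le i\le n),\qquad L_{n+1}=\{\text{the clauses}\}.$$

Every layer except $L_0$ has even size.

Let $Q$ consist of the isolated point $p$ and a separate two-element chain $y<y'$ for each literal or clause $y$. We call this chain the *heap* of $y$. The tests are as follows.

| Type | Test | One for each |
|---|---|---|
| 0 | $\{p\}$ | |
| 1 | $\{y'\}\cup L_i$ | $y\in L_i$, $1\le i\le n+1$ |
| 2 | $\{y,y'\}\cup L_{i-1}$ | $y\in L_i$, $1\le i\le n+1$ |
| 3 | $\{C,C',\ell\}$ | clause $C$ and literal $\ell$ of $C$ |

Each test $T$ is downward closed and contains at most one primed element. If $X\cap T$ contains $y'$, it is won: the moves $y$ and $y'$ leave antichains of consecutive sizes, one of which is even. Otherwise $X\cap T$ is itself an antichain. Thus

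$$X\text{ passes }T\iff X\cap T\text{ contains a primed element or has odd size.}\tag{$*$}$$

The hypotheses of the lemma hold:

- The number of tests is odd, since types 1 and 2 are equally numerous and the tests of type 3 come in pairs.
- A test that omits $p$ is disjoint from $\{p\}$. A test that contains $p$ is disjoint from the type 1 test of any clause.
- By $(*)$, $Q$ passes every test.

### 2.3 The refereed game is the formula game

Say that a position is at *stage $k$* if it arises from $Q$ by removing one whole heap from each of $L_1,\dots,L_k$, and nothing else. The game starts at stage 0.

**Claim.** *At stage $k\le n$, the legal moves are exactly the removals of the whole heap of some $y\in L_{k+1}$, except that a clause may be removed only if all its literals remain. At stage $n+1$ there is no legal move.*

*Proof.* Let $b_i$ be the number of elements of $L_i$ remaining at stage $k$. Then $b_i$ is odd for $i\le k$ and even for $i>k$.

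Taking $p$ fails the test $\{p\}$. Any other move is in the heap of some $y\in L_i$. It removes $y'$ and leaves $s\in\{0,1\}$ elements of that heap. The tests of types 1 and 2 for $y$ then retain

$$b_i-1+s\qquad\text{and}\qquad b_{i-1}+s$$

elements, respectively. By $(*)$, both numbers must be odd. So $b_{i-1}$ and $b_i$ have different parities, which forces $i=k+1$, and then $s=0$.

Conversely, removing a whole heap from $L_{k+1}$ leaves an odd number of elements in each of $L_0,\dots,L_{k+1}$. So the result passes $\{p\}$ and the tests of types 1 and 2 for every removed heap. All other tests keep their primed element, except the type 3 tests of a removed clause. These all pass exactly when all the literals of that clause remain. ∎

Interpret removing a literal as making it true. By the claim, the first $n$ moves assign $x_1,\dots,x_n$ freely and in order, with the first player assigning the existential variables. It is then the second player's turn. That player has a legal move exactly when some clause is false, and such a move ends the game.

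So the first player wins the refereed game if and only if $\Phi$ is true. By the lemma, the same holds for the poset game on $P$.

The poset $P$ is computable in polynomial time and has height at most three, which proves hardness. The problem is in PSPACE because a play has at most as many moves as the poset has elements, so depth-first search of the game tree uses polynomial space. This proves the theorem. ∎

## 3. Remarks

**Size.** If the formula has $m$ clauses and $t$ literal occurrences after doubling, then $P$ has $8n+4m+t+2$ elements.

**Starting from Node Kayles.** The argument is also shorter than Grier's when both are allowed to assume Schaefer's theorem. In Node Kayles, the players alternately add a vertex to an independent set of a graph, and a player who cannot do so loses. If its PSPACE-hardness is assumed, Sections 2.2 and 2.3 can be replaced by observation $(*)$ and this paragraph:

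> Let $Q$ consist of two isolated points $p,q$ and a heap $v<v'$ for each vertex $v$. Use the tests $\{p\}$ and $\{q\}$, a test $\{v,v',p\}$ for each vertex $v$, and a test $\{u,u',v\}$ for each edge $uv$. List $\{q\}$ twice if needed to make the number of tests odd. Every test is disjoint from $\{p\}$ or $\{q\}$, and $Q$ passes them all, so the lemma applies. By $(*)$, the tests forbid exactly three things: taking $p$ or $q$, taking half a heap, and taking the heaps at both ends of an edge. The refereed game is therefore Node Kayles.

This version needs neither the padding of the graph nor the case analysis of endgames.
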